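\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\err}{err}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Hc}{\mathcal H^{c_0}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}

\title{A Short Proof of Existence and Regularity\\ for Canham-Helfrich Minimising Spheres}
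\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mondino and Scharrer that, for prescribed area and volume, the infimum of the Canham-Helfrich energy over weak branched immersions of the $2$-sphere is realised by finitely many spheres, smooth away from their branch points. We treat conformality as a linear first order system whose coefficient is the Gauss map. Compactness and lower semi-continuity then follow from weak convergence in $L^2$ and one Jacobian estimate. The proof uses no bubble tree theorem, no neck analysis and no hidden conservation laws.
\end{abstract}

\section{Introduction}

A lipid vesicle is a closed membrane, two molecules thick, which bends easily while keeping its area and the volume it encloses. Canham \cite{Can70} and Helfrich \cite{Hel73} proposed to find its shape by minimising a bending energy. For a membrane parametrised by $\Phi:\Sp\to\R^3$, with unit normal $n$, mean curvature $H$ and area measure $\mu$, the energy and the two constrained quantities are
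\begin{equation}\label{eq:functionals}
\Hc(\Phi)=\int(H-c_0)^2\,d\mu,\qquad \area\Phi=\int d\mu,\qquad \vol\Phi=\frac13\int n\cdot\Phi\,d\mu .
\end{equation}
The constant $c_0$ is the spontaneous curvature, and $\W:=\mathcal H^0$ is the Willmore energy.

For $c_0=0$ the constrained problem was solved by Schygulla \cite{Sch12}, with the ambient method of Simon \cite{Sim93}. For $c_0\neq0$ a minimising sequence may split into several spheres. Choksi and Veneroni \cite{CV13} found minimisers among finite systems of surfaces of revolution. Mondino and Scharrer \cite{MS20} removed the symmetry assumption, working in the parametric framework of Rivi\`ere \cite{Riv14} and Kuwert and Li \cite{KL12}. Later, Eichmann \cite{Eic20} obtained varifold limits and partial regularity in every genus, and Rupp and Scharrer \cite{RS23} gave criteria for embeddedness. The class of competitors in \cite{MS20} is the following.

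\begin{definition}\label{def:F}
The class $\F$ of \emph{weak (possibly branched) immersions with finite total curvature} consists of the Lipschitz maps $\Phi:\Sp\to\R^3$ with these properties, where $x+iy$ is any positive conformal chart:
\begin{enumerate}
\item $|\nabla\Phi|^2\le C|\Phi_x\times\Phi_y|$ almost everywhere, for some constant $C$;
\item $\log|d\Phi|$ is locally bounded outside a finite set;
\item the Gauss map $n=\Phi_x\times\Phi_y/|\Phi_x\times\Phi_y|$ lies in $W^{1,2}(\Sp,\R^3)$.
\end{enumerate}
We put $g_{ij}=\partial_i\Phi\cdot\partial_j\Phi$, $H=-\frac12g^{ij}\partial_in\cdot\partial_j\Phi$ and $d\mu=|\Phi_x\times\Phi_y|\,dx\,dy$. The subset of $\F$ on which $\area\Phi=A_0$ and $\vol\Phi=V_0$ is denoted by $\F_{A_0,V_0}$.
\end{definition}

Our aim is a simpler proof of their main result, \cite[Theorem 1.7]{MS20}.

\begin{theorem}\label{thm:main}
Let $c_0\in\R$ and $A_0,V_0>0$ with $A_0^3\ge36\pi V_0^2$. There are $N\ge1$ and conformal maps $\Phi_1,\dots,\Phi_N\in\F\cap W^{2,2}$ such that $\bigcup_i\Phi_i(\Sp)$ is connected and
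\begin{equation}\label{eq:main}
\sum_{i=1}^N\Hc(\Phi_i)=\inf_{\F_{A_0,V_0}}\Hc,\qquad
\sum_{i=1}^N\area\Phi_i=A_0,\qquad \sum_{i=1}^N\vol\Phi_i=V_0 .
\end{equation}
Each $\Phi_i$ has finitely many branch points and is a $C^\infty$ immersion on their complement. There is $\varepsilon(A_0,V_0)>0$ such that, for $|c_0|<\varepsilon(A_0,V_0)$, one has $N=1$ and $\Phi_1$ is a smooth embedding.
\end{theorem}

\begin{proof}
Let $m$ be the infimum in \eqref{eq:main}, and let $m^*\le m$ be the infimum of the total energy over finite families in $\F$ of total area $A_0$ and total volume $V_0$. By Proposition \ref{prop:existence}, $m^*$ is attained by a family of conformal maps. If its mean curvature is one and the same constant on all members, Lemma \ref{lem:cmc} replaces it by a single branched cover of a round sphere, so that $m=m^*$. Otherwise Theorem \ref{thm:smooth} gives the smoothness and Lemma \ref{lem:glue} gives $m=m^*$. The functionals \eqref{eq:functionals} are translation invariant, so we may move the members until all their images contain the origin. The last assertion is Lemma \ref{lem:embedded}.
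\end{proof}

The proof in \cite{MS20} rests on two substantial theories. The first is the bubble tree compactness of Mondino and Rivi\`ere \cite{MR14}; see also Chen and Li \cite{CL14}, and \cite{GWZ26} for a recent extension. It involves local estimates away from concentration points, removal of point singularities, and an analysis of the necks between bubbles. The second is the regularity theory based on the conservation laws of Rivi\`ere \cite{Riv08} and Bernard \cite{Ber16}, recently revisited in \cite{LMR25}. We use neither. Our starting point is that a conformal map and its Gauss map satisfy
\begin{equation}\label{eq:C}
\Phi_y=n\times\Phi_x,\qquad \Phi_x=-n\times\Phi_y .
\end{equation}
This system has three useful features.
\begin{itemize}
\item It survives weak $W^{1,2}$ convergence of $(\Phi,n)$ on the whole sphere, and every non-constant solution lies in $\F$. So there are no singularities to remove.
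\item It makes $\Delta\Phi$ a sum of Jacobians. So what remains after subtracting the bubbles has no area once it is small in $\BMO$, and necks need not be located.
\item It makes $\Hc$ the squared $L^2$ norm of an expression linear in $(\nabla\Phi,\nabla n)$. So lower semi-continuity is Bessel's inequality.
\end{itemize}
Smoothness follows from one comparison on a disk and linear elliptic estimates. We also treat two points that the proof in \cite{MS20} does not address explicitly: the existence of Lagrange multipliers, and the inequality $m\le m^*$.

Most of the individual ideas have a history. System \eqref{eq:C} is the basis of quaternionic surface theory \cite{BFLPP02}, which Ogilvie and Schmidt \cite{OS25} develop for square integrable potentials and apply to the Willmore energy. Lemma \ref{lem:structure} combines the conformal factor estimate of M\"uller and \v Sver\'ak \cite{MS95} and H\'elein \cite{Hel02} with the similarity principle of Bers and Vekua. Extracting bubbles by subtraction is the method of Brezis and Coron \cite{BC85} for $H$-systems; see also \cite{Ger98}. The comparison is a parametric version of Simon's \cite{Sim93}, and correcting the constraints away from the comparison disk follows \cite{Sch12,Eic20}. The gluing is the classical crosswise gluing of Riemann surfaces, and the last lemma follows \cite{MS20}. What is new, to our knowledge, is the use of \eqref{eq:C} to prove Theorem \ref{thm:compact} in this way, and the resulting route to Theorem \ref{thm:main}.

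\begin{remark}
The paper \cite{MS20} also proves smoothness of critical points that do not minimise, and uniform convergence to a bubble tree. These are not part of Theorem \ref{thm:main} and are not reproved here. The factor $\frac13$ in \eqref{eq:functionals}, absent from the formula in \cite{MS20}, makes $\vol$ the enclosed volume. The statement without this factor follows on replacing $V_0$ by $V_0/3$.
\end{remark}

\section{Preliminaries}

\subsection{Notation and classical results}

We orient $\Sp$ by its outer normal and identify it with $\C\cup\{\infty\}$, preserving orientation and conformal structure. We write $z=x+iy$, $D_r(a)$ for an open disk, $D_r=D_r(0)$ and $D=D_1$. Integrals with no domain or measure indicated are over $\C$ with respect to $dx\,dy$, and $\|\cdot\|$ is the norm of $L^2(\C)$. The seminorm $[u]_\BMO$ is the supremum of the mean oscillation of $u$ over all disks in $\C$. Poincar\'e's inequality gives $[u]_\BMO\le C\|\nabla u\|$.

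Besides textbook Sobolev, elliptic and quasiconformal theory, we use the following facts.
\begin{enumerate}
\item[(A)] (Jacobian estimate \cite{CLMS93,FS72}.) If $a\in L^\infty(\C)$ and $\nabla b,\nabla c\in L^2(\C)$, then
\[
\Bigl|\int a\,(b_xc_y-b_yc_x)\Bigr|\le C[a]_\BMO\|\nabla b\|\,\|\nabla c\| .
\]
\item[(B)] (Wente's lemma \cite[Section 3.1]{Hel02}.) If $b,c\in W^{1,2}(D)$, then $\Delta\lambda=b_xc_y-b_yc_x$ has a solution in $W^{1,2}_0\cap L^\infty(D)$.
\item[(C)] (Frames \cite[Lemma 5.1.4]{Hel02}.) If $n\in W^{1,2}(D,\Sp)$ has sufficiently small Dirichlet energy, there is $e_1\in W^{1,2}(D,\Sp)$ with $e_1\cdot n=0$.
\item[(D)] (Degree.) If $n\in W^{1,2}(\Sp,\Sp)$, then $\int n\cdot(n_x\times n_y)\in4\pi\mathbb Z$, because smooth maps are dense \cite{SU83}.
\item[(E)] (Li and Yau \cite[Theorem 6]{LY82}.) A smooth immersion of $\Sp$ with $\W<8\pi$ is an embedding.
\item[(F)] (Schygulla \cite[Section 2]{Sch12}.) If $A_0,V_0>0$ and $A_0^3\ge36\pi V_0^2$, there is a smoothly embedded sphere with area $A_0$, enclosed volume $V_0$ and $\W<8\pi$.
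\end{enumerate}
Facts (E) and (F) serve only for the case of small $c_0$, and to see that $\F_{A_0,V_0}\neq\emptyset$.

\subsection{Weak (possibly branched) conformal immersions}

System \eqref{eq:C} does not depend on the positive conformal chart. For a unit vector $n$, it says that $\Phi_x,\Phi_y$ are orthogonal, have equal length, and satisfy $\Phi_x\times\Phi_y=|\Phi_x|^2n$. In particular it holds for every conformal $\Phi\in\F$. We now prove a converse. Put $\kappa=n\cdot(n_x\times n_y)$.

\begin{lemma}\label{lem:structure}
Let $\Phi\in W^{1,2}(\Sp,\R^3)$ be non-constant, let $n\in W^{1,2}(\Sp,\Sp)$, and assume \eqref{eq:C}. Then $\Phi\in\F\cap W^{2,2}$, and $\Phi$ is conformal with Gauss map $n$. Locally $|\Phi_x|=e^\lambda|h|$ with $\lambda$ bounded and $h\not\equiv0$ holomorphic. The zeros of $h$ are called the \emph{branch points}. If $B$ is their number, counted with order, then
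\begin{equation}\label{eq:GB}
\int\kappa=4\pi+2\pi B .
\end{equation}
\end{lemma}

\begin{proof}
Work on a coordinate disk so small that (C) applies. Set
\[
e_2=n\times e_1,\qquad e=e_1+ie_2,\qquad \omega_1=e_2\cdot\partial_xe_1,\qquad \omega_2=e_2\cdot\partial_ye_1,
\]
and $f=\Phi_x\cdot e\in L^2$, the product being complex bilinear. By \eqref{eq:C} we have $\Phi_y\cdot e=if$ and $\Phi_x+i\Phi_y=\bar fe$. The parts of $e_x$ and $e_y$ orthogonal to $n$ are $-i\omega_1e$ and $-i\omega_2e$. Hence the distributional identity $(\Phi_y\cdot e)_x-(\Phi_x\cdot e)_y=\Phi_y\cdot e_x-\Phi_x\cdot e_y$ reads
\begin{equation}\label{eq:dbar}
2i\,\partial_{\bar z}f=(\omega_1+i\omega_2)f .
\end{equation}
Moreover
\[
\partial_x\omega_2-\partial_y\omega_1=\partial_xe_2\cdot\partial_ye_1-\partial_ye_2\cdot\partial_xe_1=-\kappa,
\]
since only the components along $n$ contribute to the middle expression. By (B) there is $\lambda\in W^{1,2}\cap L^\infty$ with $-\Delta\lambda=\kappa$. The field $(\omega_1+\lambda_y,\omega_2-\lambda_x)$ is curl free, so it equals $\nabla\theta$ for a real $\theta\in W^{1,2}$. Now \eqref{eq:dbar} becomes $\partial_{\bar z}f=f\,\partial_{\bar z}(\lambda-i\theta)$. The function $e^{-\lambda+i\theta}$ lies in $W^{1,2}\cap L^\infty$, so the product rule applies (mollify this factor), and $h=e^{-\lambda+i\theta}f$ is holomorphic by Weyl's lemma. Thus
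\[
\Phi_x+i\Phi_y=e^{\lambda+i\theta}\,\bar h\,(e_1+ie_2)\in W^{1,2}_\loc\cap L^\infty_\loc,\qquad |\Phi_x|=e^\lambda|h| .
\]
It follows that the set of points near which $\Phi$ is constant is both open and closed. It is therefore empty, and the branch points are isolated. This proves all claims except \eqref{eq:GB}.

Write the induced metric as $e^{2v}$ times the round metric $e^{2\sigma}|dz|^2$. Locally $v=\lambda+\log|h|-\sigma$ and $-\Delta\sigma=e^{2\sigma}$, so
\[
-\Delta v=\kappa-e^{2\sigma}-2\pi\sum_b\operatorname{ord}_b(h)\,\delta_b .
\]
This is an identity of distributions on $\Sp$. Testing it with the constant $1$ gives \eqref{eq:GB}.
\end{proof}

\begin{lemma}\label{lem:reparam}
For every $\Phi\in\F$ there is a conformal member of $\F$ with the same area and volume, and the same energy $\Hc$ for every $c_0$.
\end{lemma}

\begin{proof}
By Definition \ref{def:F}, the induced metric has a Beltrami coefficient of supremum norm less than $1$. The measurable Riemann mapping theorem gives an orientation preserving quasiconformal homeomorphism $\psi$ of $\Sp$ such that $\Phi\circ\psi$ is conformal almost everywhere. Composition with $\psi$ preserves $W^{1,2}$ and obeys the chain rule and the change of variables formula \cite[Chapters 3 and 5]{AIM09}. So $(\Phi\circ\psi,n\circ\psi)$ satisfies the hypotheses of Lemma \ref{lem:structure}, and the integrals \eqref{eq:functionals} are unchanged.
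\end{proof}

\subsection{Canham-Helfrich energy}

Let $\Phi\in\F$ be conformal. As $\Phi\in W^{2,2}$, we have $\partial_in=-\sum_jS_{ij}\partial_j\Phi$ almost everywhere, with $S$ symmetric of trace $2H$. Inserting this and using \eqref{eq:C} gives
\begin{gather}
\Delta\Phi=n_y\times\Phi_x-n_x\times\Phi_y=2H\,\Phi_x\times\Phi_y,\label{eq:laplace}\\
n_x-n\times n_y=-2H\Phi_x.\label{eq:nH}
\end{gather}
Since $d\mu=|\Phi_x|^2dx\,dy$, it follows that
\begin{equation}\label{eq:square}
\area\Phi=\tfrac12\|\nabla\Phi\|^2,\qquad
\Hc(\Phi)=\bigl\|\tfrac12(n_x-n\times n_y)+c_0\Phi_x\bigr\|^2 .
\end{equation}
For $c_0=0$ this reads $4\W=\|\nabla n\|^2+2\int\kappa$. Together with $2\kappa\le|\nabla n|^2$ and \eqref{eq:GB}, it yields
\begin{equation}\label{eq:bounds}
\W(\Phi)\ge\int\kappa\ge4\pi,\qquad 8\pi\le\|\nabla n\|^2\le4\W(\Phi).
\end{equation}

For Lipschitz maps $a,b,c:\Sp\to\R^3$ let
\[
T(a,b,c)=\frac16\int a\cdot(b_x\times c_y-b_y\times c_x),\qquad\text{so that}\quad \vol\Phi=T(\Phi,\Phi,\Phi).
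\]
By Stokes' theorem $T$ is symmetric. In particular $\vol$ is translation invariant. By (A),
\begin{equation}\label{eq:T}
|T(a,b,c)|\le C\|\nabla a\|\,\|\nabla b\|\,\|\nabla c\| .
\end{equation}

Finally, suppose that on a coordinate disk a map $\Psi\in W^{2,2}\cap W^{1,\infty}$, not necessarily conformal, satisfies $|\Psi_x\times\Psi_y|\ge c>0$. Then its Gauss map is a smooth function of $\nabla\Psi$, the conditions of Definition \ref{def:F} hold on the disk, and
\begin{equation}\label{eq:local}
\nabla n\text{ and }H=\tfrac12g^{ij}\,n\cdot\partial_{ij}\Psi\ \text{ are linear in }\nabla^2\Psi,\text{ with coefficients smooth in }\nabla\Psi .
\end{equation}
This observation justifies all the local modifications made in Section \ref{sec:reg}.

\section{Existence of minimisers}

Let $G$ be the group of maps $g(z)=a+rz$ with $a\in\C$ and $r>0$. It acts unitarily and strongly continuously on $L^2(\C)$ by $g^*X=r\,X\circ g$, and $\nabla(u\circ g)=g^*\nabla u$. We write $g_*$ for the inverse of $g^*$. Two sequences $g_k,g_k'$ in $G$ are \emph{separated} if $g_k^{-1}g_k'$ has no convergent subsequence. In that case
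\begin{equation}\label{eq:orth}
\int|(g_k)_*X|\,|(g_k')_*Y|\to0\qquad\text{for all }X,Y\in L^2(\C),
\end{equation}
as one sees directly for bounded $X,Y$ of compact support, and then by density. Consequently, if $g^1_k,\dots,g^N_k$ are pairwise separated and $(g_k^i)^*X_k\rightharpoonup X^i$ in $L^2$, expanding the square gives
\begin{equation}\label{eq:bessel}
\|X_k\|^2=\sum_{i=1}^N\|X^i\|^2+\Bigl\|X_k-\sum_{i=1}^N(g_k^i)_*X^i\Bigr\|^2+o(1).
\end{equation}

\begin{theorem}[Compactness and lower semi-continuity]\label{thm:compact}
Let $\Phi_k\in\F$ be conformal, with $\area\Phi_k$ and $\W(\Phi_k)$ bounded. There are $N\ge0$ and conformal $\Phi^1,\dots,\Phi^N\in\F$ such that, along a subsequence,
\[
\area\Phi_k\to\sum_i\area\Phi^i,\qquad \vol\Phi_k\to\sum_i\vol\Phi^i,\qquad
\sum_i\Hc(\Phi^i)\le\liminf_{k\to\infty}\Hc(\Phi_k).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:square} and \eqref{eq:bounds}, $\nabla\Phi_k$ and $\nabla n_k$ are bounded in $L^2$. Call a sequence $g_k$ in $G$ a \emph{bubble} if, after constants are added to $\Phi_k$,
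\[
\Phi_k\circ g_k\rightharpoonup\Psi,\qquad n_k\circ g_k\rightharpoonup\nu\qquad\text{weakly in }W^{1,2}(\Sp),
\]
with $\Psi$ non-constant. By Rellich's theorem the unit vector fields $n_k\circ g_k$ then converge in measure, so their products with weakly convergent sequences in $L^2$ converge weakly to the product of the limits. Hence $(\Psi,\nu)$ solves \eqref{eq:C}. By Lemma \ref{lem:structure}, $\Psi$ is a conformal member of $\F$ with Gauss map $\nu$, and $\|\nabla\nu\|^2\ge8\pi$ by \eqref{eq:bounds}.

Applying \eqref{eq:bessel} to $\nabla n_k$, we see that no subsequence has more than $\sup_k\|\nabla n_k\|^2/8\pi$ pairwise separated bubbles. Pass to a subsequence for which their number $N\ge0$ is largest. Denote them by $g_k^i$, denote their limits by $(\Phi^i,n^i)$, and set
\[
\Phi^i_k=\Phi^i\circ(g_k^i)^{-1},\qquad R_k=\Phi_k-\sum_{i=1}^N\Phi^i_k .
\]
Each $R_k$ is Lipschitz on $\Sp$, the norms $\|\nabla R_k\|$ are bounded, and \eqref{eq:orth} gives
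\begin{equation}\label{eq:weakzero}
(g_k^i)^*\nabla R_k\rightharpoonup0\qquad\text{for }i=1,\dots,N.
\end{equation}

We claim that $[R_k]_\BMO\to0$. If not, along a subsequence there are $g_k\in G$ such that the mean oscillation of $R_k\circ g_k$ on $D$ is bounded away from zero. After adding constants and passing to a further subsequence, $R_k\circ g_k$ and $n_k\circ g_k$ converge weakly in $W^{1,2}(\Sp)$. By Rellich's theorem the limit $\Psi$ of the former is non-constant. If $(g_k^i)^{-1}g_k$ had a convergent subsequence, \eqref{eq:weakzero} would force $\nabla\Psi=0$. So $g_k$ is separated from every $g_k^i$. By \eqref{eq:orth}, $g_k^*\nabla\Phi_k\rightharpoonup\nabla\Psi$, so $g_k$ is a further bubble. This contradicts the choice of $N$ and proves the claim.

Now use \eqref{eq:weakzero}, integrate by parts on $\Sp$ with \eqref{eq:laplace}, and apply (A):
\begin{align*}
\|\nabla R_k\|^2&=\int\nabla\Phi_k\cdot\nabla R_k+o(1)\\
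&=\int R_k\cdot(\partial_xn_k\times\partial_y\Phi_k-\partial_yn_k\times\partial_x\Phi_k)+o(1)\\
&\le C[R_k]_\BMO\|\nabla n_k\|\,\|\nabla\Phi_k\|+o(1)\longrightarrow0 .
\end{align*}
With \eqref{eq:bessel} for $X_k=\nabla\Phi_k$, this gives the convergence of the area.

By \eqref{eq:T}, $\vol\Phi_k=\sum_{i,j,l}T(\Phi^i_k,\Phi^j_k,\Phi^l_k)+o(1)$. The terms with $i=j=l$ equal $\vol\Phi^i$. In any other term we may assume $j\neq l$, by symmetry. The term is then at most $C\sup|\Phi^i|\int|\nabla\Phi^j_k||\nabla\Phi^l_k|$, which tends to zero by \eqref{eq:orth}.

Finally let $X_k=\frac12(\partial_xn_k-n_k\times\partial_yn_k)+c_0\partial_x\Phi_k$. By the remark on products above, $(g_k^i)^*X_k$ converges weakly to the same expression in $(\Phi^i,n^i)$. The lower semi-continuity follows from \eqref{eq:square} and \eqref{eq:bessel}.
\end{proof}

We regard a finite family in $\F$ as one map on a disjoint union $\Sigma$ of spheres, and call it a \emph{configuration}. Its area, volume and energies are the sums over the components. It is \emph{admissible} if its area is $A_0$ and its volume is $V_0$. Recall that $m^*$ is the infimum of $\Hc$ over all admissible configurations.

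\begin{proposition}\label{prop:existence}
The infimum $m^*$ is attained by a conformal configuration.
\end{proposition}

\begin{proof}
Take a minimising sequence, conformal by Lemma \ref{lem:reparam}. Its Willmore energy is bounded, since $\W\le2\Hc+2c_0^2A_0$. By \eqref{eq:bounds} the number of components is bounded, so we may assume it is constant. Apply Theorem \ref{thm:compact} to each component in turn and collect all the limits. There is at least one because $A_0>0$. They form an admissible configuration of energy at most $m^*$.
\end{proof}

\section{Regularity of minimisers}\label{sec:reg}

In this section $\Phi:\Sigma\to\R^3$ is a conformal admissible configuration with $\Hc(\Phi)=m^*$.

Let $w$ be a smooth map into $\R^3$ with compact support away from the branch points. By \eqref{eq:local}, $\Phi+tw$ is a configuration for small $t$, and its area, volume and energy are smooth in $t$. The same holds for variations with several parameters. Let $\delta$ denote the derivative at $t=0$, and work in a conformal chart. We have $\delta g_{ij}=\partial_i\Phi\cdot\partial_jw+\partial_j\Phi\cdot\partial_iw$, and $\delta n\cdot\Delta\Phi=0$ because $\Delta\Phi$ is normal. Differentiating the formula for $H$ in \eqref{eq:local} therefore gives
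\[
|\Phi_x|^2\,\delta H=\tfrac12\,n\cdot\Delta w+\nabla n\cdot\nabla w,\qquad \delta(d\mu)=\nabla\Phi\cdot\nabla w\,dx\,dy .
\]
Using also \eqref{eq:laplace} and the symmetry of $T$, we obtain
\begin{gather}
\delta\area(w)=\int\nabla\Phi\cdot\nabla w=-2\int Hn\cdot w\,d\mu,\qquad \delta\vol(w)=\int n\cdot w\,d\mu,\label{eq:varAV}\\
\delta\Hc(w)=\int(H-c_0)(n\cdot\Delta w+2\nabla n\cdot\nabla w)+(H-c_0)^2\,\nabla\Phi\cdot\nabla w.\label{eq:varH}
\end{gather}
By \eqref{eq:varAV}, the two constraints are independent unless $H$ is constant. We dispose of that case first, with Hopf's argument \cite{Hop83}.

\begin{lemma}[Constant mean curvature]\label{lem:cmc}
If $H$ equals a constant almost everywhere on $\Sigma$, then $m^*$ is attained by a smooth conformal branched cover $\Psi\in\F_{A_0,V_0}$ of a round sphere.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $H\ne0$. As $\Phi$ is Lipschitz, \eqref{eq:laplace} and elliptic regularity show that $\Phi$ is smooth on all of $\Sigma$. By the Codazzi equations, the quadratic differential $(n\cdot\Phi_{zz})\,dz^2$ is holomorphic away from the branch points. It is bounded, so it extends holomorphically over them, and it vanishes because every component is a sphere. Thus $dn=-H\,d\Phi$, and after translating the components we have $\Phi=-n/H$. By (D),
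\[
H^2A_0=\int_\Sigma\kappa=4\pi d\quad\text{for an integer }d\ge1,\qquad V_0=-\frac{A_0}{3H}.
\]
Let $\nu:\Sp\to\Sp$ be the map $z\mapsto z^d$, and let $\Psi=-\nu/H$. Then $\Psi$ has Gauss map $\nu$, mean curvature $H$, area $A_0$ and volume $V_0$. Hence $\Hc(\Psi)=(H-c_0)^2A_0=m^*$.
\end{proof}

For a configuration $\Psi$ put $\err\Psi=|\area\Psi-A_0|+|\vol\Psi-V_0|$.

\begin{lemma}[Correction of the constraints]\label{lem:correct}
Suppose $H$ is not constant, and let $S\subset\Sigma$ be finite. There are a neighbourhood $U$ of $S$ and constants $\tau,C>0$ with the following property. If a configuration $\Psi$ equals $\Phi$ outside $U$ and $\err\Psi<\tau$, then there is an admissible configuration $\hat\Psi$, equal to $\Psi$ on $U$, with
\begin{equation}\label{eq:almost}
\Hc(\Phi)\le\Hc(\hat\Psi)\le\Hc(\Psi)+C\err\Psi .
\end{equation}
\end{lemma}

\begin{proof}
Consider the variations supported away from $S$ and from the branch points. Since $H$ is not constant, \eqref{eq:varAV} shows that $\delta\area$ and $\delta\vol$ are linearly independent on this space. Choose $w_1,w_2$ in it such that $t\mapsto(\area,\vol)(\Phi+t_1w_1+t_2w_2)$ has invertible differential at $t=0$, and choose $U$ disjoint from their supports. Adding $t_1w_1+t_2w_2$ changes the area, volume and energy of $\Psi$ by the same amounts as it changes those of $\Phi$. By the inverse function theorem, $\hat\Psi=\Psi+t_1w_1+t_2w_2$ is admissible for some $t$ with $|t|\le C\err\Psi$, and the energy changes by at most $C|t|$. The first inequality in \eqref{eq:almost} is the minimality of $\Phi$.
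\end{proof}

\begin{theorem}[Smoothness]\label{thm:smooth}
If $H$ is not constant, then $\Phi$ is a $C^\infty$ immersion away from its branch points.
\end{theorem}

\begin{proof}
Fix a point which is not a branch point, and apply Lemma \ref{lem:correct} with $S$ consisting of this point. Choose a conformal chart centred there in which $\overline{D_2}\subset U$ and $\Lambda^{-1}\le|\Phi_x|\le\Lambda$ on $D_2$. Constants below may depend on $\Phi$ and on the chart, but not on $a$ or $r$.

\medskip
\emph{Step 1: Morrey decay.} For $a\in D$ and $0<r<1$ let $E(r)=\int_{D_r(a)}|\nabla^2\Phi|^2$. We show that, for some $r_0>0$,
\begin{equation}\label{eq:ode}
E(r)\le C\bigl(rE'(r)+r^2\bigr)\qquad\text{for almost every }r<r_0 .
\end{equation}
For almost every $r$, the trace of $\nabla\Phi$ on $\partial D_r(a)$ lies in $W^{1,2}$, is conformal, obeys the above bounds, and
\[
\eta:=rE'(r)=r\int_{\partial D_r(a)}|\nabla^2\Phi|^2 .
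\]
As $E$ is bounded, it suffices to prove \eqref{eq:ode} when $\eta$ is below a small fixed constant $\eta_0$.

Let $\ell$ be the affine map which agrees with $\Phi$ to first order at some point of $\partial D_r(a)$, and let $v(z)=r^{-1}(\Phi-\ell)(a+rz)$. Integration along the circle gives
\[
\|v\|_{W^{2,2}(\partial D)}^2+\|\partial_\nu v\|_{W^{1,2}(\partial D)}^2\le C\eta,
\]
where $\partial_\nu$ is the normal derivative. The trace map $H^{5/2}(D)\to W^{2,2}(\partial D)\times W^{1,2}(\partial D)$ has a bounded right inverse \cite[Chapter 1, Theorem 9.4]{LM72}, and $H^{5/2}(D)$ embeds in $C^1(\overline D)\cap W^{2,2}(D)$. Extend the boundary data of $v$ in this way, scale back and add $\ell$. The result is a map $\Psi$ with
\begin{equation}\label{eq:ext}
\Psi-\Phi\in W^{2,2}_0(D_r(a)),\qquad
\sup_{D_r(a)}|\nabla\Psi-\nabla\ell|^2+\int_{D_r(a)}|\nabla^2\Psi|^2\le C\eta .
\end{equation}
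Set $\Psi=\Phi$ outside $D_r(a)$. If $\eta_0$ is small, then $|\Psi|+|\nabla\Psi|\le C$ and $|\Psi_x\times\Psi_y|\ge1/C$ on $D_r(a)$. So $\Psi$ is a configuration, and $\err\Psi\le Cr^2<\tau$ once $r_0$ is small. By \eqref{eq:almost}, \eqref{eq:local} and \eqref{eq:ext},
\[
\int_{D_r(a)}(H-c_0)^2\,d\mu\le C(\eta+r^2).
\]
By \eqref{eq:laplace}, the same bound holds for $\int_{D_r(a)}|\Delta\Phi|^2$. On $W_0^{2,2}$ the Hessian and the Laplacian have equal $L^2$ norms. Applying this to $\Phi-\Psi$ and using \eqref{eq:ext} again, we get \eqref{eq:ode}.

Thus $Z(r)=E(r)+r^2$ satisfies $\gamma Z\le rZ'$ for some $\gamma\in(0,1)$. So $r^{-\gamma}Z(r)$ is non-decreasing, and
\begin{equation}\label{eq:morrey}
\int_{D_r(a)}|\nabla^2\Phi|^2\le Cr^\gamma\qquad\text{for }a\in D,\ r<r_0 .
\end{equation}

\medskip
\emph{Step 2: The Euler-Lagrange equation.} Let $w\in C_c^\infty(D,\R^3)$ and apply \eqref{eq:almost} to $\Phi+tw$, for both signs of $t$. This shows that $\delta\Hc(w)=0$ whenever $\delta\area(w)=\delta\vol(w)=0$. Hence $\delta\Hc=\alpha\,\delta\area+\rho\,\delta\vol$ on $D$ for some $\alpha,\rho\in\R$. Put $u=(H-c_0)n\in L^2$. By \eqref{eq:varAV}, \eqref{eq:varH} and \eqref{eq:laplace},
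\begin{equation}\label{eq:system}
\Delta u=\Div F,\qquad \Delta\Phi=|\nabla\Phi|^2(u+c_0n)
\end{equation}
in the sense of distributions on $D$, where
\[
F=2(H-c_0)\nabla n+\bigl((H-c_0)^2-\alpha\bigr)\nabla\Phi+\tfrac\rho2\,(\Phi\times\Phi_y,\,-\Phi\times\Phi_x).
\]
By \eqref{eq:local}, $F$ is a polynomial of degree at most two in $\nabla^2\Phi$, with coefficients smooth in $(\Phi,\nabla\Phi)$. In particular $|F|\le C(1+|\nabla^2\Phi|^2)$.

\medskip
\emph{Step 3: Bootstrapping.} On $D$, the function $u$ is the sum of a harmonic function and a potential bounded by a multiple of
\[
I(z)=\int_D|F(\zeta)|\,|z-\zeta|^{-1}\,d\zeta .
\]
Let $s=\gamma/2$. Summing \eqref{eq:morrey} over dyadic annuli gives $\int_D|F(\zeta)||z-\zeta|^{-s}d\zeta\le C$ for $z\in D$. Hence, by H\"older's inequality for the measure $|F|\,d\zeta$,
\[
I(z)^p\le C\int_D|F(\zeta)|\,|z-\zeta|^{-p+s(p-1)}\,d\zeta .
\]
For $p$ slightly larger than $2$ we have $p-s(p-1)<2$, so the right hand side is integrable over $D$. Thus $u\in L^p_\loc$, and the second equation in \eqref{eq:system} gives $\Phi\in W^{2,p}_\loc$ for some $p>2$.

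If $\Phi\in W^{2,p}_\loc$ with $2<p<4$, then $F\in L^{p/2}_\loc$. So $u\in W^{1,p/2}_\loc\subset L^q_\loc$ and $\Phi\in W^{2,q}_\loc$, where $\frac12-\frac1q=2(\frac12-\frac1p)$. Lowering the initial $p$ slightly if necessary to avoid the value $4$, we reach an exponent $p>4$ after finitely many steps. Then $u\in W^{1,p/2}_\loc$ and $\nabla\Phi$ are H\"older continuous, so $\Phi\in C^{2,\sigma}_\loc$ for some $\sigma\in(0,1)$. Finally, if $\Phi\in C^{k,\sigma}_\loc$ with $k\ge2$, then $F\in C^{k-2,\sigma}_\loc$, and Schauder theory applied to \eqref{eq:system} gives $u\in C^{k-1,\sigma}_\loc$ and $\Phi\in C^{k+1,\sigma}_\loc$. So $\Phi$ is smooth on $D$, and it is an immersion there because $|\Phi_x|\ge\Lambda^{-1}$.
\end{proof}

Since $\F$ allows branch points, the components can be joined without inserting necks.

\begin{lemma}[Joining the components]\label{lem:glue}
If $H$ is not constant, then $\inf_{\F_{A_0,V_0}}\Hc=m^*$.
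\end{lemma}

\begin{proof}
Let $\Phi_1,\dots,\Phi_N$ be the components of $\Phi$. Compose each with a M\"obius transformation of $\Sp$ and a rigid motion of $\R^3$, both preserving orientation, so that $0\in\C$ is not a branch point and
\[
\Phi_j(0)=0,\qquad \partial_x\Phi_j(0)=(1,0,0),\qquad \partial_y\Phi_j(0)=(0,1,0).
\]
The result is still a conformal minimiser. Fix $\chi\in C_c^\infty(D_2)$ with $\chi=1$ on $D$, and for small $r$ set
\[
\Psi_j(z)=\Phi_j(z)+\chi(z/r)\bigl(\Phi_1(z)-\Phi_j(z)\bigr).
\]
By Theorem \ref{thm:smooth} and Taylor's theorem, $|\nabla\Psi_j-\nabla\Phi_j|\le Cr$ and $|\nabla^2\Psi_j|\le C$ on $D_{2r}$. So $\Psi_j\in\F$, and area, volume and energy change by $O(r^2)$. Apply Lemma \ref{lem:correct}, with $S$ the set of the $N$ origins. We obtain an admissible configuration $(\hat\Psi_1,\dots,\hat\Psi_N)$ of energy at most $m^*+Cr^2$, all of whose components equal $\Phi_1$ on $D_r$.

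The rational map
\[
P(\zeta)=\frac r4\cdot\frac{\zeta^N-1}{\zeta^N+1}
\]
has degree $N$ and no critical values other than $\pm r/4$. So the preimage of the closed disk $K=\Sp\setminus D_{r/2}$ consists of $N$ disjoint closed disks $K_1,\dots,K_N$, each mapped conformally onto $K$. Define
\[
\Theta=\hat\Psi_j\circ P\ \text{ on }K_j,\qquad \Theta=\Phi_1\circ P\ \text{ on }P^{-1}(D_r).
\]
The definitions agree on the overlaps. Near every point, $\Theta$ is a member of $\F$ composed with a non-constant holomorphic map, so $\Theta\in\F$. It covers each piece $\hat\Psi_j|_K$ once and the common piece $\Phi_1|_{D_{r/2}}$ exactly $N$ times. Therefore its area, volume and energy are exactly the sums of those of the $\hat\Psi_j$. Thus $\Theta\in\F_{A_0,V_0}$ and $\Hc(\Theta)\le m^*+Cr^2$. Let $r\to0$. The opposite inequality is trivial.
\end{proof}

It remains to treat small spontaneous curvature. By (F), $\beta:=\inf_{\F_{A_0,V_0}}\W<8\pi$. As in \cite{MS20}, set
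\[
\varepsilon(A_0,V_0)=\frac{\sqrt{8\pi}-\sqrt\beta}{2\sqrt{A_0}} .
\]

\begin{lemma}\label{lem:embedded}
Suppose $|c_0|<\varepsilon(A_0,V_0)$, and let $\Phi$ be a conformal minimising configuration which is smooth away from its branch points. Then $\Phi$ has one component and is a smooth embedding.
\end{lemma}

\begin{proof}
On admissible configurations, $|\sqrt{\W}-\sqrt{\Hc}|\le|c_0|\sqrt{A_0}$ by the triangle inequality in $L^2(\mu)$. Hence
\[
\sqrt{\W(\Phi)}\le\sqrt{m^*}+|c_0|\sqrt{A_0}\le\sqrt\beta+2|c_0|\sqrt{A_0}<\sqrt{8\pi}.
\]
By \eqref{eq:bounds}, there is only one component, and $\int\kappa<8\pi$. By (D) and \eqref{eq:GB}, $\int\kappa=4\pi$ and there are no branch points. So $\Phi$ is a smooth immersion with $\W<8\pi$, and (E) applies.
\end{proof}

\end{document}
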